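\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Fill}{Fill}

\begin{document}

\title{Extensions of metric-valued Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the complete metric spaces $X$ such that $X$-valued Sobolev maps extend from all bounded $W^{1,p}$-extension domains of Euclidean spaces, and from the corresponding subsets of doubling spaces with a Poincar\'e inequality. When $1<p<2$, every complete metric space has this property; in particular, a map can always be extended without enlarging its range. When $p=2$, the property is equivalent to a quadratic isoperimetric inequality in $X$. For general $p$, it is equivalent to filling inequalities for spheres of dimensions $1,\dots,\lfloor p\rfloor-1$.

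As an application, we show that $W^{1,2}$-maps into a closed manifold extend from all bounded simply connected extension domains if and only if the fundamental group of the manifold has at most quadratic Dehn function.
\end{abstract}

\maketitle

\section{Introduction}
Let $1<p<\infty$. A \emph{$p$-PI space} is a complete metric space $(Z,d)$ with a doubling Borel regular outer measure $\mu$, positive and finite on balls, for which there are constants $C,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\le C\diam(B)\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for every ball $B$, every integrable $u\colon\lambda B\to\R$ and every upper gradient $g$ of $u$. Here $u_B=\fint_Bu\,d\mu$ is the mean value. We write $W^{1,p}$ for the Newton--Sobolev space and $\rho_u$ for the minimal $p$-weak upper gradient of $u$.

A measurable set $\Omega\subset Z$ is a \emph{$W^{1,p}$-extension set} if every real-valued $u\in W^{1,p}(\Omega)$ is the restriction of some $h\in W^{1,p}(Z)$. It satisfies the \emph{measure-density condition} if $\mu(B(x,r)\cap\Omega)\ge c\mu(B(x,r))$ for some $c>0$, all $x\in\Omega$ and all $0<r\le1$. In $\R^n$, uniform domains are extension domains \cite{Jones}, and all extension domains satisfy the measure-density condition \cite{HKT}. For $p<n$ an extension domain may fail to support a Poincar\'e inequality at every scale \cite[Section 7]{GIZ}.

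Given a complete metric space $X$, we call a bounded set $\Omega$ an \emph{$X$-valued $W^{1,p}$-extension set} if there is a constant $C$ such that every $u\in W^{1,p}(\Omega;X)$ is the restriction of some $h\in W^{1,p}_{\rm loc}(Z;X)$ with
\begin{equation}\label{eq:ext}
\|\rho_h\|_{L^p(Z)}\le C\|\rho_u\|_{L^p(\Omega)}.
\end{equation}

Linear extension operators take averages, and averages leave the target. Two remedies are known. One can compose with a reflection if the domain has one, as planar Jordan extension domains do \cite{KPZ}. If the target is a closed manifold with enough vanishing homotopy groups, one can project back onto it by the method of Hardt and Lin \cite{HL}; see \cite{GHP} for perforated domains and \cite{VS} for the related problem on traces.

With the metric-valued problem as a motivation, Garc\'ia-Bravo, Ikonen and Zhu \cite{GIZ} studied Banach targets. They asked whether real-valued extension sets are Banach-valued extension sets \cite[Question 1.1]{GIZ}. They reduced this to the target $c_0$, and settled it for sets with a local Poincar\'e inequality, for Euclidean domains when $p\ge n$, and for planar Jordan domains. We answer the nonlinear question behind theirs.

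\begin{question}\label{q}
For which complete metric spaces $X$ is every bounded $W^{1,p}$-extension domain an $X$-valued $W^{1,p}$-extension set?
\end{question}

\subsection{Extension sets}
We call $\Omega\subset Z$ \emph{admissible} if it is a bounded $W^{1,p}$-extension set of positive diameter, it satisfies the measure-density condition, and every $u\in W^{1,p}(\Omega)$ with $\rho_u=0$ is constant almost everywhere. The last requirement holds for all domains, and without it even maps into a two-point space need not extend. Thus \emph{every bounded $W^{1,p}$-extension domain in $\R^n$ is admissible}.

Let $B^{j+1}$ be the open Euclidean unit ball and $S^j$ its boundary.

\begin{definition}
The space $X$ satisfies the \emph{$(j,p)$-filling inequality} if there is a constant $C$ such that for every $f\in W^{1,p}(S^j;X)$ there is $\bar f\in W^{1,p}(B^{j+1};X)$ with $\bar f(y)=f(y/|y|)$ for almost every $y$ with $1/2<|y|<1$, and
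\[
\|\rho_{\bar f}\|_{L^p(B^{j+1})}\le C\|\rho_f\|_{L^p(S^j)}.
\]
\end{definition}

Our main result says that these finitely many inequalities are the only obstructions, whatever the dimension of $Z$ and however irregular $\Omega$ is.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $X$ be a complete metric space. The following are equivalent.
\begin{enumerate}
\item $X$ satisfies the $(j,p)$-filling inequality for every integer $j$ with $1\le j\le p-1$.
\item Every admissible subset of every $p$-PI space is an $X$-valued $W^{1,p}$-extension set.
\item For some $n\ge\max\{2,\lfloor p\rfloor\}$, every bounded Lipschitz domain in $\R^n$ is an $X$-valued $W^{1,p}$-extension set.
\end{enumerate}
In \textup{(2)}, the constant in \eqref{eq:ext} depends on $X$ only through the constants in \textup{(1)}.
\end{theorem}

There is no condition in dimension $j=0$, so $X$ need not even be connected. For $p<2$ there is no condition at all, and we may take for $X$ the essential range of the map.

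\begin{corollary}\label{cor:subquadratic}
Let $1<p<2$ and let $\Omega\subset Z$ be admissible. There is a constant $C$ such that, for every complete metric space $X$, every $u\in W^{1,p}(\Omega;X)$ has an extension which satisfies \eqref{eq:ext} and takes its values in the essential range of $u$.
\end{corollary}

This appears to be new already for $\R^2$-valued maps on Euclidean extension domains. The map $x/|x|$ on a planar annulus shows that it fails for every $p\ge2$.

\subsection{Geometric conditions on the target}
We say that $X$ is \emph{Lipschitz connected in dimension $j$} if there is $C$ such that every $L$-Lipschitz map $S^j\to X$ has a $CL$-Lipschitz extension to the closed ball. It satisfies a \emph{quadratic isoperimetric inequality} if there is $C$ such that every constant-speed curve $\gamma\colon S^1\to X$ of length $\ell$ is the trace of some $v\in W^{1,2}(B^2;X)$ with $\Area(v)\le C\ell^2$; see \cite{LW}.

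\begin{theorem}\label{thm:targets}
Let $X$ be a complete metric space.
\begin{enumerate}
\item If $X$ is Lipschitz connected in every dimension $j$ with $1\le j\le p-1$, then the conditions of Theorem \ref{thm:main} hold.
\item For $p=2$, the conditions of Theorem \ref{thm:main} hold if and only if $X$ satisfies a quadratic isoperimetric inequality.
\end{enumerate}
\end{theorem}

Part (1) covers, for all $p$, Banach spaces, complete CAT(0) spaces and Almgren's spaces of unordered $Q$-tuples \cite{DS}. It covers the Heisenberg group $\mathbb H^m$ for $p<m+1$, by \cite{WY}. It is a Sobolev counterpart of the Lipschitz extension theorem of Lang and Schlichenmaier \cite{LS}, with $\lfloor p\rfloor$ in the role of the dimension of the source.

\subsection{Simply connected domains}
On a simply connected domain one can lift a manifold-valued map to the universal cover. The cover is in general not compact, and its large-scale geometry decides the problem.

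\begin{theorem}\label{thm:dehn}
Let $N$ be a closed connected Riemannian manifold. The following are equivalent.
\begin{enumerate}
\item The Dehn function of $\pi_1(N)$ is at most quadratic.
\item For every $n$, every bounded simply connected $W^{1,2}$-extension domain in $\R^n$ is an $N$-valued $W^{1,2}$-extension set.
\item For every bounded simply connected $W^{1,2}$-extension domain $\Omega\subset\R^3$, every map in $W^{1,2}(\Omega;N)$ has an $N$-valued $W^{1,2}$-extension to some neighbourhood of $\overline\Omega$.
\end{enumerate}
\end{theorem}

For example, extension is always possible into $\R P^2$, tori and hyperbolic manifolds, but not into three-dimensional Heisenberg nilmanifolds. Smooth domains cannot detect the obstruction in (3), since they admit reflections near the boundary.

\subsection{A common Haj{\l}asz gradient}
The analytic input for these theorems is the following result.

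\begin{theorem}\label{thm:common}
Let $\Omega\subset Z$ be admissible. There is $C$ such that for every nonnegative $g\in L^p(\Omega)$ there is a nonnegative $G$ with $\|G\|_{L^p(\Omega)}\le C\|g\|_{L^p(\Omega)}$ and the following property. Every real-valued $u\in W^{1,p}(\Omega)$ with $\rho_u\le g$ satisfies
\begin{equation}\label{eq:Haj}
|u(x)-u(y)|\le d(x,y)\big(G(x)+G(y)\big)
\end{equation}
for all $x,y$ outside a negligible set, which may depend on $u$.
\end{theorem}

The point is that $G$ depends only on $g$. Applied to linear functionals of a map, this answers \cite[Question 1.1]{GIZ} positively for admissible sets. Applied to distance functions, it produces short curves in the range of a metric-valued map, and these form the one-dimensional skeleton of our extension. We do not treat $p=1$ or unbounded sets.

Several of our tools are classical. The lowering of the exponent in Lemma \ref{lem:exponent} is the Lipschitz truncation method of Lewis \cite{Lewis}; compare \cite{KZ}. Lemma \ref{lem:osc} is a step of De Giorgi's iteration. Extending cell by cell over the nerve of a Whitney cover is standard for Lipschitz maps \cite{LS}, and averaging singular retractions goes back to \cite{FF,HL}; see also \cite{Haj}. The passage from area to energy in Section \ref{sec:iso} is a form of Morrey's argument, developed for metric targets in \cite{LW,LWY}.

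The paper is organized as follows. Section \ref{sec:prelim} fixes notation. We prove Theorem \ref{thm:common} in Section \ref{sec:common}, and Theorems \ref{thm:main} and \ref{thm:targets}(1) in Section \ref{sec:ext}. Sections \ref{sec:iso} and \ref{sec:dehn} contain the proofs of Theorems \ref{thm:targets}(2) and \ref{thm:dehn}.

\section{Preliminaries}\label{sec:prelim}
Unless stated otherwise, the positive constants $C$ and $c$ depend only on $p$, $Z$, $\Omega$ and the filling constants of $X$. They may change from line to line.

\subsection{Sobolev spaces}
We embed $X$ isometrically into a Banach space $\V$. Then $W^{1,p}(\Omega;X)$ consists of those $u\in W^{1,p}(\Omega;\V)$ which take values in $X$ almost everywhere. Measurable maps are understood to have essentially separable range. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(\gamma(a))-u(\gamma(b))|\le\int_\gamma g\,ds$ for \emph{every} rectifiable curve $\gamma$ defined on an interval $[a,b]$. We use the following facts from \cite[Chapters 6 and 7]{HKST}.
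\begin{itemize}
\item[(S1)] We have $\rho_u=\rho_v$ almost everywhere on $\{u=v\}$.
\item[(S2)] If $u_k\to u$ and $g_k\to g$ in $L^p$ and $\rho_{u_k}\le g_k$, then $u\in W^{1,p}$ and $\rho_u\le g$.
\item[(S3)] Every $u\in W^{1,p}(\Omega;X)$ has an $X$-valued representative with lower semicontinuous upper gradients of $L^p$-norm arbitrarily close to $\|\rho_u\|_p$. Two such representatives differ on a set of zero capacity, and the values on such a set can be changed freely.
\end{itemize}
By the theorem of Keith and Zhong \cite{KZ}, \eqref{eq:PI} holds with $p$ replaced by some $q_0\in(1,p)$, possibly with other constants $C$ and $\lambda$. We fix such $q_0$ and $\lambda$.

\subsection{Haj{\l}asz gradients}
A measurable $G\ge0$ for which \eqref{eq:Haj} holds outside a negligible set is a \emph{Haj{\l}asz gradient} of $u$. The space $M^{1,p}$ consists of the maps in $L^p$ with a Haj{\l}asz gradient in $L^p$. We need the following results of \cite{GIZ}, whose real-valued versions are due to Haj{\l}asz, Koskela and Tuominen.
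\begin{itemize}
\item[(H1)] If $u\in M^{1,p}(\Omega;\V)$ has Haj{\l}asz gradient $G\in L^p$, then $u\in W^{1,p}(\Omega;\V)$ and $\rho_u\le4G$. A function is a Haj{\l}asz gradient of $u$ if it is one of $w(u)$ for all $w\in\V^*$ with $|w|\le1$ \cite[Section 3]{GIZ}.
\item[(H2)] If $\Omega$ satisfies the measure-density condition, then $\mu(\overline\Omega\setminus\Omega)=0$, and there is an extension operator $M^{1,p}(\Omega;\V)\to M^{1,p}(Z;\V)$ whose norm is bounded independently of $\V$ \cite[Theorem 1.4]{GIZ}.
\item[(H3)] If $\Omega$ is in addition a $W^{1,p}$-extension set, then $M^{1,p}(\Omega)=W^{1,p}(\Omega)$ with equivalent norms \cite[Corollary 1.5]{GIZ}.
\end{itemize}

Let $\Omega$ be admissible. We rescale the metric so that $\diam\Omega=1/2$, which does not affect our statements. With the restricted metric and measure, $\Omega$ is a doubling space. For the rest of this section and in Section \ref{sec:common}, balls $B(x,r)$, norms $\|\cdot\|_q$ and the Hardy--Littlewood maximal operator $\M$ refer to this space. Their counterparts in $Z$ are $B_Z(x,r)$ and $\M_Z$, and functions on $\Omega$ are extended by zero before $\M_Z$ is applied. Put
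\[
u^\sharp(x)=\sup_{r>0}\frac1r\fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu .
\]
The usual telescoping argument shows that $Cu^\sharp$ is a Haj{\l}asz gradient of $u$, so that $\rho_u\le Cu^\sharp$. Conversely, $u^\sharp\le C\M G$ for every Haj{\l}asz gradient $G$.

\begin{lemma}\label{lem:scalar}
Every $u\in W^{1,p}(\Omega)$ satisfies $\|u^\sharp\|_p\le C\|\rho_u\|_p$.
\end{lemma}
\begin{proof}
The embedding $M^{1,p}(\Omega)\subset L^p(\Omega)$ is compact, since $\Omega$ is bounded and doubling \cite[Section 8]{HK}. Together with (H3), (S2) and the fact that $\rho_u=0$ only for constants, the standard compactness argument gives $\|u-u_\Omega\|_p\le C\|\rho_u\|_p$. Now apply (H3) to $u-u_\Omega$ and use the maximal theorem.
\end{proof}

\section{A common Haj{\l}asz gradient}\label{sec:common}
In this section we prove Theorem \ref{thm:common}. We single out the balls on which a Poincar\'e inequality fails. We show that long chains of such balls are rare, and that each such ball lies near a hole of $\Omega$ of comparable size.

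\subsection{Lowering the exponent}
\begin{lemma}\label{lem:exponent}
There is $q_1\in(q_0,p)$ such that $\|u^\sharp\|_q\le C\|\rho_u\|_q$ for all $q\in[q_1,p)$ and all real- or complex-valued $u\in W^{1,p}(\Omega)$, with $C$ independent of $q$.
\end{lemma}
\begin{proof}
We may assume that $u$ is real and nonconstant, so $u^\sharp>0$. For $t>0$ let $E_t=\{u^\sharp>t\}$. We claim that
\begin{equation}\label{eq:trunc}
\int_{\Omega\setminus E_t}(u^\sharp)^p\,d\mu\le C\int_{\Omega\setminus E_t}\rho_u^p\,d\mu+Ct^{p-q_0}\int_{E_t}(u^\sharp)^{q_0}\,d\mu .
\end{equation}
Let $u_t$ be a $Ct$-Lipschitz function equal to $u$ almost everywhere outside $E_t$. By (S1), $\rho_{u_t}\le\rho_u\chi_{\Omega\setminus E_t}+Ct\chi_{E_t}$. The function $v=u-u_t$ vanishes outside $E_t$ and has the Haj{\l}asz gradient $C(u^\sharp+t)$. Hence $Cu^\sharp\chi_{E_t}$ is also a Haj{\l}asz gradient of $v$, and $v^\sharp\le C\M(u^\sharp\chi_{E_t})$. Outside $E_t$ we have $u^\sharp\le u_t^\sharp+\min\{t,v^\sharp\}$, and $\min\{t,v^\sharp\}^p\le t^{p-q_0}(v^\sharp)^{q_0}$. So \eqref{eq:trunc} follows from Lemma \ref{lem:scalar} for $u_t$ and the maximal theorem in $L^{q_0}$.

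Multiply \eqref{eq:trunc} by $(p-q)t^{q-p-1}$ and integrate over $t>0$. This gives
\[
\int(u^\sharp)^q\,d\mu\le C\int\rho_u^p(u^\sharp)^{q-p}\,d\mu+C\frac{p-q}{q-q_0}\int(u^\sharp)^q\,d\mu .
\]
Since $\rho_u\le Cu^\sharp$, the first term on the right is at most $C\int\rho_u^q\,d\mu$. The last integral is finite, so it can be absorbed when $q$ is close to $p$.
\end{proof}

From now on $q\in[q_1,p)$, and constants do not depend on $q$.

\subsection{Oscillations}
Let $0<\alpha<1/4$. For a real function $u$ and a ball $B$, let $I(u,B)=[a,b]$, where
\[
a=\sup\{t:\mu(\{u<t\}\cap B)\le\alpha\mu(B)\},\qquad b=\inf\{t:\mu(\{u>t\}\cap B)\le\alpha\mu(B)\}.
\]
Within $B$, each of the sets $\{u<a\}$, $\{u>b\}$ has measure at most $\alpha\mu(B)$, and each of the sets $\{u\le a\}$, $\{u\ge b\}$ has measure at least $\alpha\mu(B)$. Put
\[
\omega(u,B)=b-a,\qquad u^*(x)=\sup_{k\in\mathbb Z,\,k\ge0}2^k\omega(u,B(x,2^{-k})).
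\]

\begin{lemma}\label{lem:osc}
If $\alpha$ is a sufficiently small constant, then every real $u\in W^{1,p}(\Omega)$ satisfies the following.
\begin{enumerate}
\item For every ball $B$ of radius $r$, we have $\omega(u,B)\le\omega(u,2B)+Cr\big(\fint_{2B}\rho_u^q\,d\mu\big)^{1/q}$.
\item For all Lebesgue points $x,y$ of $u$, we have $|u(x)-u(y)|\le Cd(x,y)(u^*(x)+u^*(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t$ be the right endpoint of $I(u,2B)$, let $A=\{u>t\}\cap2B$, and let $\tau>\alpha^{-1}r(\fint_{2B}\rho_u^q\,d\mu)^{1/q}$. Take a $1/r$-Lipschitz cutoff $\eta$ equal to $1$ on $B$ and to $0$ outside $2B$, and put $w=\eta\min\{1,(u-t)_+/\tau\}$. Then $\rho_w\le(\rho_u/\tau+1/r)\chi_A$, so
\[
\|\rho_w\|_q^q\le Cr^{-q}\alpha\mu(B),
\]
where here and in the rest of this paragraph $C$ does not depend on $\alpha$. By doubling, there is $\delta=\delta(\alpha)$, tending to zero with $\alpha$, such that $\mu(B(y,\delta r))\ge2\alpha\mu(2B)$ for all $y\in B$. Thus $w=0$ on at least half of $B(y,\delta r)$. Averaging \eqref{eq:Haj} over that half gives $1\le C\delta r\M w^\sharp(y)$ for almost every $y\in B$ with $u(y)>t+\tau$. By Lemma \ref{lem:exponent},
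\[
\mu(\{u>t+\tau\}\cap B)\le C(\delta r)^q\|\rho_w\|_q^q\le C\delta\alpha\mu(B)\le\alpha\mu(B)
\]
if $\alpha$ is small. So the right endpoint of $I(u,B)$ is at most $t+\tau$. The same argument for $-u$ completes the proof.

(2) If $\alpha$ is small, then $I(u,B)$ meets $I(u,B')$ whenever $B\subset B'\subset4B$. Indeed, $u\in I(u,B)$ on at least half of $B$, while $u\notin I(u,B')$ only on a part of $B'$ of measure at most $C\alpha\mu(B)$. At a Lebesgue point $x$, the intervals $I(u,B(x,2^{-m}))$ converge to $\{u(x)\}$. Choose $k\ge1$ with $2^{-k-1}<d(x,y)\le2^{-k}$. Then $B(y,2^{-k})\subset B(x,2^{1-k})\subset B(y,2^{2-k})$, and therefore
\[
|u(x)-u(y)|\le\sum_{m\ge k-1}\omega(u,B(x,2^{-m}))+\sum_{m\ge k}\omega(u,B(y,2^{-m})).\qedhere
\]
\end{proof}

We fix such an $\alpha$.

\subsection{Split balls}
Let $L$ be an integer with $2^L\ge\lambda$, and let $\varepsilon>0$. Both are chosen later.

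\begin{definition}
A ball $B$ of radius $r$ is \emph{split} if there is $v_B\in W^{1,p}(\Omega)$ with $0\le v_B\le1$ such that both $\{v_B=0\}\cap B$ and $\{v_B=1\}\cap B$ have measure at least $\alpha\mu(B)$, and
\[
r^q\int_{2^{L+3}B}\rho_{v_B}^q\,d\mu\le\varepsilon^q\mu(B).
\]
\end{definition}

If $B$ is not split, then truncating $u$ at the endpoints of $I(u,B)$ shows that
\begin{equation}\label{eq:notsplit}
\omega(u,B)\le\frac r\varepsilon\Big(\frac1{\mu(B)}\int_{2^{L+3}B}\rho_u^q\,d\mu\Big)^{1/q}\quad\text{for all real }u\in W^{1,p}(\Omega).
\end{equation}

\begin{lemma}\label{lem:packing}
Let $B_0$ be a ball of radius $R$. For $1\le l\le L$, let $\mathcal F_l$ be a family of split balls of radius $2^{-l}R$ whose centers lie in $B_0$ and are $2^{-l}R$-separated. If $\varepsilon$ is small enough in terms of $L$, then
\[
\sum_{l=1}^L2^{lq}\sum_{B\in\mathcal F_l}\mu(B)\le C_0\,\mu(B_0),
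\]
where $C_0$ does not depend on $L$.
\end{lemma}
\begin{proof}
The number of balls in $\mathcal F=\bigcup_l\mathcal F_l$ is bounded in terms of $L$, and each of them satisfies $3B_0\subset2^{L+3}B$. Let $\xi_B$, $B\in\mathcal F$, be independent and uniformly distributed in $\{0,1\}$. Let $\eta$ be a $1/R$-Lipschitz cutoff equal to $1$ on $2B_0$ and to $0$ outside $3B_0$. Put
\[
w=\eta\exp\Big(i\pi\sum_{B\in\mathcal F}\xi_Bv_B\Big).
\]
Then $\rho_w\le(1/R+\pi\sum_B\rho_{v_B})\chi_{3B_0}$. For small $\varepsilon$, Lemma \ref{lem:exponent} gives $R^q\|w^\sharp\|_q^q\le C\mu(B_0)$, with $C$ independent of $L$.

Fix $B\in\mathcal F_l$ and $y,z\in B$ with $v_B(y)=0$ and $v_B(z)=1$. Changing $\xi_B$ changes the sign of $w(z)/w(y)$, so $\E|w(y)-w(z)|\ge1$. Hence the random variable
\[
O_B=\fint_B\fint_B|w(y)-w(z)|\,d\mu(y)\,d\mu(z)
\]
satisfies $\E O_B\ge\alpha^2$ and $O_B\le2$. Thus $O_B\ge\alpha^2/2$ with probability at least $\alpha^2/4$, and in that case $Rw^\sharp>c2^l$ on $B$. The balls of $\mathcal F_l$ have bounded overlap, so
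\[
\sum_l2^{lq}\sum_{B\in\mathcal F_l}\mu(B)\le C\,\E\sum_l2^{lq}\mu(\{Rw^\sharp>c2^l\})\le CR^q\,\E\|w^\sharp\|_q^q\le C\mu(B_0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holes}
There are $\delta,\varepsilon_0\in(0,1)$, independent of $L$, with the following property. If $\varepsilon\le\varepsilon_0$, $r\le1$ and $B=B(x,r)$ is split, then some $z\in B_Z(x,\lambda r)$ satisfies $d(z,\Omega)\ge\delta r$.
\end{lemma}
\begin{proof}
Let $0<t<1$ be a small constant, let $\varepsilon\le t$, and write $v=v_B$. Take a $1/r$-Lipschitz cutoff $\eta$ equal to $1$ on $2\lambda B$ and to $0$ outside $3\lambda B$. Apply Lemma \ref{lem:exponent} to $\eta v$ and to $\eta te^{iv/t}$. On $2\lambda B$ we obtain Haj{\l}asz gradients $G_1$ of $v$ and $G_2$ of $te^{iv/t}$ with
\[
r\|G_1\|_q\le C\mu(B)^{1/q},\qquad r\|G_2\|_q\le Ct\mu(B)^{1/q}.
\]
Put $H=2G_2+2G_1\chi_{\{G_1>1/(tr)\}}$. Outside a negligible set,
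\begin{equation}\label{eq:smallscale}
|v(y)-v(z)|\le d(y,z)(H(y)+H(z))\quad\text{if }y,z\in2\lambda B,\ d(y,z)\le t^2r/2 .
\end{equation}
This is clear if $G_1>1/(tr)$ at one of the two points. Otherwise $|v(y)-v(z)|\le t$, and so $|v(y)-v(z)|\le2t|e^{iv(y)/t}-e^{iv(z)/t}|$. With $\beta=\min\{1,(q_1-q_0)/q_0\}$, the inequalities of H\"older and Chebyshev give
\begin{equation}\label{eq:Hsmall}
r\Big(\frac1{\mu(B)}\int_{2\lambda B}H^{q_0}\,d\mu\Big)^{1/q_0}\le Ct^\beta .
\end{equation}

Set $\delta=t^2/100$ and $s=\delta r$, and suppose that $d(\cdot,\Omega)<s$ on $B_Z(x,\lambda r)$. Let $\{y_a\}$ be a maximal $s$-separated subset of $B(x,\lambda r+s)$. The balls $B_Z(y_a,2s)$ cover $B_Z(x,\lambda r)$. Take a $C/s$-Lipschitz partition of unity $\{\psi_a\}$ on $B_Z(x,\lambda r)$ with $\psi_a=0$ outside $B_Z(y_a,3s)$, and define
\[
\bar v=\sum_a\psi_a\,v_{B(y_a,s)}\quad\text{on }B_Z(x,\lambda r).
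\]
By \eqref{eq:smallscale}, $\bar v$ is Lipschitz on $B_Z(y_a,2s)\cap B_Z(x,\lambda r)$ with constant $CH_{B(y_a,6s)}$. By measure density and bounded overlap, $\bar v$ has an upper gradient whose $L^{q_0}$-norm is at most $C\|H\|_{L^{q_0}(2\lambda B)}$. Also $\int_B|v-\bar v|\,d\mu\le Cs\int_{2\lambda B}H\,d\mu$ by \eqref{eq:smallscale}.

The $q_0$-Poincar\'e inequality in $Z$ and \eqref{eq:Hsmall} now give a number $m$ with $\fint_B|v-m|\,d\mu\le Ct^\beta$. But this mean is at least $\alpha(|m|+|1-m|)\ge\alpha$. For small $t$ this is a contradiction, and we take $\varepsilon_0=t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:common}}
Choose $L\ge8C_0$ with $2^L\ge\lambda$. Put $q=\max\{q_1,p-1/L\}$ and $P=p+1/L$. Then choose $\varepsilon$ so small that Lemmas \ref{lem:packing} and \ref{lem:holes} apply, and that the ball $B(x,1)=\Omega$ is not split. The latter is possible by Lemma \ref{lem:exponent}, since $v_\Omega^\sharp\ge\alpha$ everywhere for the function $v_\Omega$ splitting this ball. Constants may now depend on $L$ and $\varepsilon$. Let
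\[
S_k=\{x\in\Omega:B(x,2^{-k})\text{ is split}\},\qquad S_{k,j}=S_k\cap S_{k+1}\cap\dots\cap S_{k+j}.
\]
Thus $S_0=\emptyset$. We measure these sets with the outer measure $\mu$.

\emph{Step 1.} We claim that every ball $B_0$ of radius $2^{-k}$, $k\ge0$, satisfies
\begin{equation}\label{eq:chains}
\sum_{j\ge0}2^{jP}\mu(B_0\cap S_{k,j})\le C\mu(B_0).
\end{equation}
Let $A_J<\infty$ be the best constant, over all $k$ and $B_0$, when the sum is restricted to $j\le J$. Given $B_0$ and $1\le l\le L$, let $\mathcal F_l$ consist of the balls of radius $2^{-k-l}$ centered at a maximal $2^{-k-l}$-separated subset of $B_0\cap S_{k+l}$. Since $2^{lP}\le4\cdot2^{lq}$, Lemma \ref{lem:packing} provides an index $l$ with
\[
2^{lP}\sum_{B\in\mathcal F_l}\mu(B)\le\frac{4C_0}L\mu(B_0)\le\frac12\mu(B_0).
\]
For $j\ge l$, the set $B_0\cap S_{k,j}$ is covered by the sets $B\cap S_{k+l,j-l}$ with $B\in\mathcal F_l$. Estimating the terms with $j<l$ trivially, we obtain $A_J\le L2^{LP}+A_J/2$. This proves \eqref{eq:chains}.

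\emph{Step 2.} For $k\ge1$, let $\mathcal B_k$ consist of the balls of radius $2^{-k}$ centered at a maximal $2^{-k}$-separated subset of $S_k$. Put $\gamma(B)=(\fint_{2^{L+5}B}g^q\,d\mu)^{1/q}$. For $B\in\mathcal B_k$, let $z_B$ be the point from Lemma \ref{lem:holes}, and let $W_B=B_Z(z_B,\delta2^{-k-1})$. On $W_B$ the distance to $\Omega$ is comparable to $2^{-k}$. Hence the balls $W_B$, taken over all $k$, have bounded overlap. Moreover $\mu(B)\le C\mu(W_B)$, and $\gamma(B)^q\le C\M_Z(g^q)$ on $W_B$. As $q<p$,
\begin{equation}\label{eq:carleson}
\sum_k\sum_{B\in\mathcal B_k}\gamma(B)^p\mu(B)\le C\int_Z(\M_Z(g^q))^{p/q}\,d\mu\le C\|g\|_p^p .
\end{equation}
Let $T(B,j)$ be a Borel set containing $B\cap S_{k,j}$ and having the same measure. Define
\[
G_0=(\M(g^q))^{1/q}+\Big(\sum_k\sum_{B\in\mathcal B_k}\gamma(B)^p\sum_{j\ge0}2^{jP}\chi_{T(B,j)}\Big)^{1/p}.
\]
By \eqref{eq:chains} and \eqref{eq:carleson}, $\|G_0\|_p\le C\|g\|_p$.

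\emph{Step 3.} Let $\rho_u\le g$, $x\in\Omega$ and $k\ge0$. If $x\notin S_k$, then \eqref{eq:notsplit} gives $2^k\omega(u,B(x,2^{-k}))\le CG_0(x)$. If $x\in S_k$, let $i\ge1$ be the least index with $x\in S_{i,k-i}$, so that $x\notin S_{i-1}$. For $i\le m\le k$ choose $B_m\in\mathcal B_m$ containing $x$. Then $x\in T(B_m,k-m)$. Apply Lemma \ref{lem:osc}(1) to the balls $B(x,2^{-m})$ with $i\le m\le k$, and \eqref{eq:notsplit} to $B(x,2^{1-i})$. We get
\[
2^k\omega(u,B(x,2^{-k}))\le C\sum_{m=i}^k2^{k-m}\gamma(B_m)\le C\sum_{m=i}^k2^{(k-m)(1-P/p)}G_0(x)\le CG_0(x).
\]
Thus $u^*\le CG_0$, and by Lemma \ref{lem:osc}(2) a constant multiple of $G_0$ is the required function $G$.\qed

\section{Metric-valued extension sets}\label{sec:ext}
Let $\Omega$ be admissible with $\diam\Omega=1/2$, and let $F=\overline\Omega$. This set is compact, satisfies the measure-density condition, and differs from $\Omega$ by a negligible set. Balls now refer to $Z$. Fix $u\in W^{1,p}(\Omega;X)$, and let $\kappa=\lfloor p\rfloor$.

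\subsection{Curves in the target}
\begin{lemma}\label{lem:curves}
There are a representative $u\colon F\to X$, a negligible set $E\subset F$ and a function $G\ge0$ on $F$ with $\|G\|_p\le C\|\rho_u\|_p$, such that for all $x,y\in F\setminus E$ the points $u(x)$ and $u(y)$ are joined in $X$ by a curve of length at most $d(x,y)(G(x)+G(y))<\infty$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:common} to the functions $w(u)$ with $w\in\V^*$, $|w|\le1$. By (H1), $u$ has a Haj{\l}asz gradient of norm at most $C\|\rho_u\|_p$. If $\rho_u=0$, then $u$ is constant and we are done. Otherwise, by (H1) and (S3) applied in $F$, there is a representative $u\colon F\to X$ with a lower semicontinuous upper gradient $g$ on $F$ such that $\inf g>0$ and $\|g\|_p\le C\|\rho_u\|_p$.

Let $G$ be given by Theorem \ref{thm:common} for this $g$, and let $E$ be the set of points of $F$ which are not finite Lebesgue points of $G$. Put $d_g(x,y)=\inf_\gamma\int_\gamma g\,ds$, the infimum being over rectifiable curves in $F$ from $x$ to $y$. By the Arzel\`a--Ascoli theorem, $d_g$ is lower semicontinuous on $F\times F$, and the infimum is attained when it is finite.

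Let $x,y\in F\setminus E$. Choose compact sets of positive measure
\[
A_k\subset F\cap B(x,1/k)\cap\{G<G(x)+1/k\},\qquad A_k'\subset F\cap B(y,1/k)\cap\{G<G(y)+1/k\}.
\]
For $m>0$, the function $\min\{d_g(A_k,\cdot),m\}$ is Borel, vanishes on $A_k$ and has the upper gradient $g$. So $G$ is one of its Haj{\l}asz gradients. Taking $m$ large, we find
\[
d_g(A_k,A_k')\le(d(x,y)+2/k)(G(x)+G(y)+2/k).
\]
By lower semicontinuity, $d_g(x,y)\le d(x,y)(G(x)+G(y))$. If $\gamma$ attains the infimum, then $u\circ\gamma$ is the required curve.
\end{proof}

In particular, $G$ is a Haj{\l}asz gradient of $u$ on $F$. If $F=Z$, then $u$ is already the desired extension, so assume $F\ne Z$.

\subsection{The nerve of a Whitney cover}
Write $r(z)=d(z,F)$. We use a standard Whitney cover of $Z\setminus F$, as in \cite[Section 5]{GIZ}. It consists of balls $B_i=B(z_i,r_i)$ with $r_i=r(z_i)/10$ and $\sum_i\chi_{5B_i}\le M$, and each $2B_i$ meets boundedly many $2B_j$. There is a partition of unity $\{\phi_i\}$ on $Z\setminus F$ such that $\phi_i\ge0$ is $C/r_i$-Lipschitz and vanishes outside $2B_i$.

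Let $B_i^*=F\cap B(z_i^*,r_i)$, where $z_i^*\in F$ is a point nearest to $z_i$. Choose $x_i\in B_i^*\setminus E$ with $G(x_i)\le G_{B_i^*}$. When $r_i>1$ we have $B_i^*=F$, and for all these indices we choose the same point $x_\infty$. If $2B_i\cap2B_j\neq\emptyset$, join $u(x_i)$ to $u(x_j)$ by a curve from Lemma \ref{lem:curves}, taken constant if $x_i=x_j$. Let $\ell_i$ be the greatest length of the curves attached to the index $i$.

There is a constant $R_0$ such that $x_i=x_\infty$ and $\ell_i=0$ whenever $2B_i$ meets $\{r>R_0\}$. By measure density, for $z\in2B_i$,
\begin{equation}\label{eq:edges}
\ell_i\le Cr(z)\M_ZG(z),\qquad\text{and}\qquad G(x_i)\le G_{B_i^*}\le C\M_ZG(z)\ \text{ if }r(z)\le R_0 .
\end{equation}

Let $\Sigma\subset\ell^2$ be the nerve of $\{2B_i\}$. It is the union of the simplices spanned by the unit vectors $e_i$, $i\in J$, over all sets $J$ with $\bigcap_{i\in J}2B_i\ne\emptyset$. Let $\Sigma_j$ be its $j$-skeleton. For a simplex $\sigma$, put $\ell_\sigma=\max\{\ell_i:e_i\in\sigma\}$. Integrals over $\sigma$ are taken with respect to the Hausdorff measure of dimension $\dim\sigma$.

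\begin{lemma}\label{lem:skeleton}
Suppose that $X$ satisfies condition \textup{(1)} of Theorem \ref{thm:main} or the hypothesis of Theorem \ref{thm:targets}\textup{(1)}. Then there is a map $f\colon\Sigma_\kappa\to X$, measurable on each simplex, with an upper gradient $\varrho$ such that
\begin{equation}\label{eq:skeleton}
\int_\sigma\big(\varrho^p+|f-u(x_i)|^p\big)\le C\ell_\sigma^p
\end{equation}
for every simplex $\sigma\subset\Sigma_\kappa$ and every vertex $e_i$ of $\sigma$. If $\ell_\sigma=0$, then $f$ is constant on $\sigma$.
\end{lemma}
\begin{proof}
Put $f(e_i)=u(x_i)$, and map the edges with constant speed onto the chosen curves. On $\Sigma_1$, take $\varrho=\ell_\sigma$ on each open edge $\sigma$ and $\varrho=0$ at the vertices.

If $X$ is Lipschitz connected in dimensions $1,\dots,\kappa-1$, we extend $f$ inductively so that it is $C\ell_\sigma$-Lipschitz on each $\sigma$. Then we take $\varrho=C\ell_\sigma$ on each open simplex.

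Assume now the filling inequalities, and suppose that $f$ and $\varrho$ are constructed on $\Sigma_j$, where $1\le j\le\kappa-1$. Identify each $(j+1)$-simplex $\sigma$ with the closed unit ball by a fixed bi-Lipschitz map. Let $V$ be the union of $\Sigma_j$ and the shells $\{1/2<|y|<1\}$ of these simplices. It is open in $\Sigma_{j+1}$, and the radial retraction $\pi\colon V\to\Sigma_j$ is locally $C$-Lipschitz. Hence $C\varrho\circ\pi$ is an upper gradient of $f\circ\pi$ on $V$.

By induction, $f|_{\partial\sigma}$ is a Sobolev map with $\int_{\partial\sigma}\varrho^p\le C\ell_\sigma^p$. Let $\bar f_\sigma$ be its filling, taken constant if $\ell_\sigma=0$. By (S3) we may assume that $\bar f_\sigma$ is $X$-valued, equals $f\circ\pi$ at every point of the shell, and has on the open simplex an upper gradient $\varrho_\sigma$ with $\int_\sigma\varrho_\sigma^p\le C\ell_\sigma^p$. Extend $f$ by the maps $\bar f_\sigma$, and replace $\varrho$ by
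\[
C(\varrho\circ\pi)\chi_V+\sum_\sigma\varrho_\sigma\chi_{\operatorname{int}\sigma}.
\]
Every curve in $\Sigma_{j+1}$ is a finite concatenation of curves lying in $V$ or in one open $(j+1)$-simplex. So the new function is an upper gradient, and it satisfies the required bound. The bound for $|f-u(x_i)|$ holds on the shell by induction, and then on $\sigma$ by the Poincar\'e inequality in the ball.
\end{proof}

In each open simplex there is a negligible Borel set outside of which $f$ is Borel with separable range. We set $\varrho=\infty$ on these sets. This does not affect \eqref{eq:skeleton}.

\subsection{A random retraction}
Let $\xi_i$ be independent random variables, uniformly distributed in $[0,1/(2M)]$. For $z\in Z\setminus F$ put $a_i(z)=(\phi_i(z)-\xi_i)_+$. Let $a^*(z)$ be the $(\kappa+2)$-th largest of these numbers, understood as $0$ if fewer than $\kappa+2$ of them are positive. Define
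\[
b_i=(a_i-a^*)_+,\qquad D=\sum_ib_i\le1,\qquad\Psi=\frac1D\sum_ib_ie_i\quad\text{on }\{D>0\}.
\]
At most $\kappa+1$ of the numbers $b_i(z)$ are positive, so $\Psi$ takes values in $\Sigma_\kappa$. Near $z$, the functions $b_i$ and $D$ are $C/r(z)$-Lipschitz. Hence the local Lipschitz constant of $\Psi$ is at most $C/(rD)$. Let $\sigma(z)$ be the simplex spanned by the $e_i$ with $\phi_i(z)>0$.

\begin{lemma}\label{lem:retraction}
Let $z\in Z\setminus F$. Almost surely $D(z)>0$, and every Borel function $\psi\ge0$ on $\Sigma_\kappa$ satisfies
\[
\E\,\frac{\psi(\Psi(z))}{D(z)^p}\le C\sum_{\sigma\subset\sigma(z),\ \dim\sigma\le\kappa}\ \int_\sigma\psi .
\]
\end{lemma}
\begin{proof}
We omit $z$ from the notation. Some $\phi_i$ is at least $1/M$, so $\max_ia_i\ge1/(2M)$. Almost surely the positive $a_i$ are distinct, and then $D>0$.

Fix a face $\sigma\subset\sigma(z)$ of dimension $j\le\kappa$ with vertex set $J$, and consider the event that $b_i>0$ exactly for $i\in J$. On this event $a^*$ equals $m=\max(\{0\}\cup\{a_l:l\notin J\})$. If $j<\kappa$, then moreover $a^*=0$ and $D\ge1/(2M)$.

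Condition on the $\xi_l$ with $l\notin J$. The vector $(\phi_i-\xi_i-m)_{i\in J}$ has density at most $(2M)^{j+1}$ in $\R^{j+1}$, and on our event it equals $(b_i)_{i\in J}=D\Psi$. In polar coordinates, the contribution of the event to the expectation is therefore at most
\[
C\int_{t_j}^1t^{j-p}\,dt\int_\sigma\psi,
\]
where $t_j=1/(2M)$ for $j<\kappa$ and $t_\kappa=0$. The first integral is finite because $p<\kappa+1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:targets}(1)}
Assume either of the hypotheses of Lemma \ref{lem:skeleton}. We prove condition (2) of Theorem \ref{thm:main}. Define $h=u$ on $F$, $h=f\circ\Psi$ on $\{D>0\}$, and $h=u(x_\infty)$ elsewhere. Then $h$ is $X$-valued, and $h=u(x_\infty)$ on $\{r>R_0\}$.

\emph{Step 1: the estimate off $F$.} Let $i(z)$ be the least index with $\phi_{i(z)}(z)>0$. By Lemma \ref{lem:retraction}, \eqref{eq:skeleton} and \eqref{eq:edges},
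\[
\E\,\frac{\varrho(\Psi(z))^p+|h(z)-u(x_{i(z)})|^p}{r(z)^pD(z)^p}\le C\,\M_ZG(z)^p\quad\text{for every }z\in Z\setminus F .
\]
Also $\E D(z)^{-p}\le C$. By Fubini's theorem, we can fix the values $\xi_i$ so that $1/D\in L^p(B_i)$ for all $i$ and
\begin{equation}\label{eq:outside}
\int_{Z\setminus F}\frac{\varrho(\Psi(z))^p+|h(z)-u(x_{i(z)})|^p}{r(z)^pD(z)^p}\,d\mu(z)\le C\|G\|_p^p .
\end{equation}
In particular $D>0$ and $\varrho\circ\Psi<\infty$ almost everywhere, so $h$ is measurable.

The function $C(\varrho\circ\Psi)/(rD)$ is an upper gradient of $h$ on $\{D>0\}$. Since $D$ is locally Lipschitz, $1/D$ has infinite integral along every nonconstant rectifiable arc issuing from a zero of $D$. Thus the nonconstant curves in $Z\setminus F$ which meet $\{D=0\}$ form a $p$-negligible family. It follows that $\|\rho_h\|_{L^p(Z\setminus F)}\le C\|G\|_p$.

\emph{Step 2: gluing.} We may assume that $u(x_\infty)$ is the origin of $\V$. Then $|u|\le G+G(x_\infty)$ almost everywhere on $F$, so $\|u\|_{M^{1,p}(F;\V)}\le C\|G\|_p$. By (H2), $u$ has an extension $U\colon Z\to\V$ with a Haj{\l}asz gradient $G'$ such that $\|U\|_p+\|G'\|_p\le C\|G\|_p$.

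Let $0<r(z)\le R_0$ and $i=i(z)$. Average the inequality $|U(z)-u(x_i)|\le|U(z)-U(y)|+|u(y)-u(x_i)|$ over $y\in B_i^*$, and use \eqref{eq:edges}. For almost every such $z$ we obtain
\[
|U(z)-u(x_i)|\le Cr(z)\big(G'(z)+\M_ZG'(z)+\M_ZG(z)\big).
\]
On $\{r>R_0\}$ we have $h=0$. Together with \eqref{eq:outside} and $D\le1$, this gives
\[
\|(h-U)/r\|_{L^p(Z\setminus F)}\le C\|G\|_p .
\]
For $t>0$ let $h_t=U+\min\{1,(r/t-1)_+\}(h-U)$. Then $h_t\in W^{1,p}(Z;\V)$, $h_t\to h$ in $L^p$ as $t\to0$, and
\[
\rho_{h_t}\le2\rho_U+\big(\rho_h+2|h-U|/r\big)\chi_{Z\setminus F}.
\]
The right-hand side does not depend on $t$. By (S2), $h\in W^{1,p}(Z;\V)$ and $\|\rho_h\|_p\le C\|G\|_p\le C\|\rho_u\|_p$. This proves Theorem \ref{thm:targets}(1) and the implication (1)$\Rightarrow$(2), with the stated dependence of the constant.

\emph{Step 3: the remaining implications.} Bounded Lipschitz domains are admissible, so (2) implies (3). Assume (3), and let $1\le j\le p-1$, so that $j+1\le n$. Given $f\in W^{1,p}(S^j;X)$, consider $u(y,z)=f(y/|y|)$ on the Lipschitz domain
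\[
\{y\in\R^{j+1}:1/2<|y|<1\}\times(0,1)^{n-j-1}.
\]
Its extension $h$ satisfies $\|\rho_h\|_p\le C\|\rho_f\|_p$. By Fubini's theorem, the restriction of $h(\cdot,z)$ to $B^{j+1}$ is the required filling for a suitable $z$. This proves (1).\qed

\section{Isoperimetric inequalities}\label{sec:iso}
Let $\D$ be the unit disc in $\mathbb C$. We recall from \cite{LW} that a map $v\in W^{1,2}(\D;X)$ has at almost every point an approximate metric differential $\md_zv$. This is a seminorm on $\R^2$ with $\rho_v(z)=\max_{|\zeta|=1}\md_zv(\zeta)$, and $\Area(v)$ is the integral of its Jacobian. By John's theorem there are measurable quadratic forms $Q_z$ with $(\md_zv)^2\le Q_z\le2(\md_zv)^2$, and $\Area(v)$ is comparable to $\int\sqrt{\det Q_z}\,dz$. Sobolev maps with equal traces can be glued, and precomposition with a quasiconformal map preserves $W^{1,2}$ and obeys the chain rule.

\begin{proof}[Proof of Theorem \ref{thm:targets}(2)]
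Area is bounded by a multiple of the energy $\int\rho_v^2$. So the $(1,2)$-filling inequality implies a quadratic isoperimetric inequality.

Conversely, let $f\in W^{1,2}(S^1;X)$ have length $\ell>0$; note that $\ell\le C\|\rho_f\|_2$. Write $f(e^{it})=\gamma(e^{ia(t)})$, where $\gamma$ has constant speed and $a'=2\pi\rho_f/\ell$. The homotopy $\gamma(e^{i((1-s)t+sa(t))})$, $0\le s\le1$, from $\gamma$ to $f$ has energy at most $C\|\rho_f\|_2^2$. It therefore suffices to find a disc with trace $\gamma$ and energy at most $C\ell^2$.

Let $v$ have trace $\gamma$ and area at most $C\ell^2$, and put $v(z)=\gamma(z/|z|)$ for $|z|\ge1$. Define a measurable Riemannian metric on $\mathbb C$ by
\[
\mathbf g=Q_z+\epsilon(1+\operatorname{tr}Q_z)|dz|^2\ \text{ in }\D,\qquad\mathbf g=\ell^2|dz|^2\ \text{ outside }\D .
\]
It dominates $(\md v)^2$ and has bounded eccentricity. For small $\epsilon>0$, dominated convergence gives $\int_{2\D}\sqrt{\det\mathbf g}\le C\ell^2$.

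By the measurable Riemann mapping theorem \cite{AIM}, there is a quasiconformal map $\Phi\colon\mathbb C\to\mathbb C$ which is conformal from $\mathbf g$ to the Euclidean metric and satisfies $\Phi(z)=z+O(1/z)$ at infinity. The maps $z\mapsto\zeta\Phi(z/\zeta)$, $|\zeta|<1$, form a holomorphic motion of $\{|z|>1\}$. By S{\l}odkowski's theorem \cite{AIM}, the map with $\zeta=1/2$ has a $3$-quasiconformal extension to the plane. After rescaling, we obtain a $3$-quasiconformal map $\Phi_1$ of $\mathbb C$ with $\Phi_1=\Phi$ outside $2\D$.

The map $\chi=\Phi^{-1}\circ\Phi_1$ is the identity outside $2\D$, and it is $3$-quasiconformal from the Euclidean metric to $\mathbf g$. Hence
\[
\int_{2\D}\rho_{v\circ\chi}^2\le3\int_{2\D}\sqrt{\det\mathbf g}\le C\ell^2,
\]
and $z\mapsto v(\chi(2z))$ is the required disc.
\end{proof}

\section{Simply connected domains}\label{sec:dehn}
For a null-homotopic Lipschitz loop $\gamma$ in $N$, let $\Fill(\gamma)$ be the infimum of the areas of the Lipschitz discs that it bounds. By the filling theorem \cite{Bridson}, condition (1) of Theorem \ref{thm:dehn} is equivalent to
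\begin{equation}\label{eq:fill}
\Fill(\gamma)\le C\,\ell(\gamma)^2\quad\text{for all such }\gamma,
\end{equation}
where $\ell(\gamma)$ is the length. For sufficiently short loops \eqref{eq:fill} always holds.

\begin{proof}[Proof of Theorem \ref{thm:dehn}]
(1)$\Rightarrow$(2). By \eqref{eq:fill}, the universal cover $\widetilde N$ satisfies a quadratic isoperimetric inequality. Let $u\in W^{1,2}(\Omega;N)$. On every ball in $\Omega$, the map $u$ has a $W^{1,2}$-lift to $\widetilde N$, unique up to a deck transformation \cite{BC}. Since $\Omega$ is simply connected, these lifts can be assembled into a lift $\tilde u$ with $\rho_{\tilde u}=\rho_u$. Applying Lemma \ref{lem:scalar} to the truncations of the distance from $\tilde u$ to a fixed point, we see that $\tilde u\in W^{1,2}(\Omega;\widetilde N)$. Extend $\tilde u$ by Theorem \ref{thm:targets}(2) and project to $N$.

The implication (2)$\Rightarrow$(3) is trivial. We prove that (3) fails if (1) fails.

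\emph{Step 1: a model hole.} Let $\Gamma\subset\R^3$ be the horizontal circle of radius $2$ about the origin, and let $\tau=d(\cdot,\Gamma)$. On $\{\tau\le1\}$ we use coordinates $(\tau,\theta,\varphi)$, where $\varphi\in[-\pi,\pi]$ is the angle along $\Gamma$ and $\theta$ is the angle around it. For $0<\delta<1/2$ let
\[
H_\delta=\{\tau\le(|\varphi|-\delta)/4\}.
\]
This is a bent spindle whose two conical tips almost touch. It is a tame topological ball.

The domains $B(0,5)\setminus H_\delta$ are uniform, with a constant independent of $\delta$. Indeed, near $H_\delta$ the distance to $H_\delta$ grows at a definite linear rate when $\tau$ alone is increased. To join two points near $H_\delta$ at a small distance $s$, increase $\tau$ by a fixed large multiple of $s$ at both points, and then interpolate the coordinates linearly, along the shorter arcs. The other pairs are joined through the fixed domain $B(0,5)\setminus\{\tau\le9/10\}$. By Jones's theorem \cite{Jones} and the Poincar\'e inequality in uniform domains, each real $w\in W^{1,2}(B(0,5)\setminus H_\delta)$ has an extension $\bar w$ to $B(0,5)$ with
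\begin{equation}\label{eq:model}
\|\nabla\bar w\|_2\le C\|\nabla w\|_2,\qquad\|\bar w\|_2\le C(\|w\|_2+\|\nabla w\|_2),
\end{equation}
where $C$ does not depend on $\delta$.

\emph{Step 2: a model map.} Fix a map $\Theta\colon\R^3\setminus\Gamma\to S^1$ which equals $e^{i\theta}$ on $\{\tau\le1\}$, is Lipschitz on $\{\tau\ge1\}$, and equals $1$ outside $B(0,4)$. It can be taken rotationally symmetric, making one full turn along the vertical axis.

Let $\gamma\colon S^1\to N$ be a constant-speed loop of length $\ell>0$ which bounds a Lipschitz disc $v$. On the complement of $H_\delta$ define
\[
u_\gamma=v(4\tau e^{i\theta}/\delta)\ \text{ on }T=\{|\varphi|<2\delta,\ \tau<\delta/4\},\qquad u_\gamma=\gamma\circ\Theta\ \text{ elsewhere}.
\]
The two ends of the cylinder $T$ lie in $H_\delta$, so $u_\gamma$ is locally Lipschitz. Its energy in $T$ is at most $C\delta\operatorname{Lip}(v)^2$. On the rest of $\{\tau\le1\}\setminus H_\delta$ we have $\tau\ge c|\varphi|$ and $|\nabla u_\gamma|\le C\ell/\tau$. Since $\log|\varphi|$ is integrable, we get
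\begin{equation}\label{eq:upper}
\int_{\R^3\setminus H_\delta}|\nabla u_\gamma|^2\le C\ell^2
\end{equation}
once $\delta=\delta(\gamma)$ is small enough.

Let $h\in W^{1,2}(B(0,5);N)$ extend $u_\gamma$. For almost every $\varphi\in[1,2]$, the restriction of $h$ to the meridian disc $\{\tau\le1\}$ is a $W^{1,2}$-map equal to $\gamma(e^{i\theta})$ for $1/2<\tau<1$. By \cite{SU}, it is a strong $W^{1,2}$-limit of Lipschitz discs in $N$ with boundary $\gamma$. So its energy is at least $\Fill(\gamma)$. Integrating in $\varphi$ gives
\begin{equation}\label{eq:lower}
\int_{B(0,5)}|\nabla h|^2\ge c\Fill(\gamma).
\end{equation}

\emph{Step 3: the domain.} If \eqref{eq:fill} fails, there are null-homotopic constant-speed loops $\gamma_k$ of lengths $\ell_k\ge c$ with $\Fill(\gamma_k)\ge4^k\ell_k^2$. Conjugating by paths of length at most $\diam N$ and passing to a subsequence, we may assume that $\gamma_k(1)=o$ is a fixed point. Put $c_k=(2^{-k},0,0)$ and $r_k=c'2^{-k}\ell_k^{-2}$, where $c'>0$ is so small that $r_k\le2^{-k}/100$. The balls $B(c_k,5r_k)$, $k\ge1$, are disjoint. Let
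\[
\Omega=B(0,1)\setminus\Big(\{0\}\cup\bigcup_{k\ge1}\big(c_k+r_kH_{\delta(\gamma_k)}\big)\Big).
\]
A loop in $\Omega$ contracts in $B(0,1)\setminus\{0\}$ by a homotopy which meets only finitely many holes. As these are tame balls, van Kampen's theorem shows that $\Omega$ is simply connected. Using \eqref{eq:model} in each ball $B(c_k,5r_k)$, and the removability of the origin, we extend real $W^{1,2}$-functions from $\Omega$ to $B(0,1)$ and then to $\R^3$. So $\Omega$ is a $W^{1,2}$-extension domain.

Define $u(x)=u_{\gamma_k}((x-c_k)/r_k)$ on $\Omega\cap B(c_k,5r_k)$, and $u=o$ on the rest of $\Omega$. By \eqref{eq:upper}, the energy of $u$ is at most $C\sum_kr_k\ell_k^2<\infty$, so $u\in W^{1,2}(\Omega;N)$. Every neighbourhood of $\overline\Omega$ contains $B(c_k,5r_k)$ for all large $k$. By \eqref{eq:lower}, an $N$-valued extension would have energy at least $cr_k4^k\ell_k^2=cc'2^k$ in that ball. This is impossible, so (3) fails.
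\end{proof}

\end{document}
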